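\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{thmorder}{Theorem~\ref{Thm:Order}}
\newtheorem*{thmcount}{Theorem~\ref{Thm:Count}}
\newtheorem*{thmspan}{Theorem~\ref{Thm:Span}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\cover}{\widetilde}
\newcommand{\lifts}{\widehat{\Delta}}
\newcommand{\under}{\vartriangleleft}

\title[Spanning surfaces and circular orders]{Spanning surfaces and circular orders in taut ideal triangulations}
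\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schleimer and Segerman showed that a normal loop in a taut ideal triangulation bounds no singular disk. We give a sharp bound on the Euler characteristic of any singular surface spanning a collection of normal loops. To do so we prove that, for every taut ideal triangulation of an orientable three-manifold, the cusps of the universal cover have an equivariant circular order compatible with the faces. We also show that orientability is necessary, and that the number of compatible orders is either one or the continuum.
\end{abstract}

\maketitle

\section{Introduction}

Lackenby~\cite{Lackenby} introduced taut ideal triangulations as a combinatorial counterpart of taut foliations. The two-skeleton of such a triangulation $\calT$ of a three-manifold $M$ is a branched surface $\calB$. Schleimer and Segerman~\cite[Theorem~5.1]{SS} proved that a loop which is normal with respect to $\calB$ is never null-homotopic in $M$.

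When $\calT$ is layered there is a simple explanation. The cusps of the universal cover lie on the circle at infinity of the fibre, each face spans an ideal triangle, and the edges crossed by a normal line are nested. Frankel, Schleimer, and Segerman~\cite{FSS} built such a circle for veering triangulations. We show that it exists with neither hypothesis. The definitions are in Section~\ref{Sec:Background}.

\begin{thmorder}
Let $\calT$ be a taut ideal triangulation of an orientable three-manifold $M$. Then the cusps of the universal cover admit a dense, equivariant circular order that is compatible with $\calT$.
\end{thmorder}

Thus $\pi_1(M)$ acts on a circle containing the cusps. Example~\ref{Exa:Klein} shows that the theorem is false without orientability. The construction comes in a \emph{leftmost} and a \emph{rightmost} version, and these two detect uniqueness.

\begin{thmcount}
If the leftmost and rightmost circular orders agree, then there is no other compatible circular order. If they differ, then there are $2^{\aleph_0}$ compatible circular orders.
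\end{thmcount}

With the circle in hand we extend the theorem of Schleimer and Segerman from disks to all surfaces. Let $\Gamma$ be the graph dual to $\calT$, oriented upwards.

\begin{thmspan}
Let $\calT$ be a transverse taut ideal triangulation of an oriented three-manifold $M$. Let $S$ be a compact, connected, oriented surface with non-empty boundary. Suppose that $H \colon S \to M$ sends each boundary component to a normal loop in standard position. Then
\[
|S \cdot \Gamma| \leq -2\chi(S).
\]
Equality holds if $S$ is carried by $\calB$.
\end{thmspan}

For a disk the right-hand side is negative. Disks lift to covers, so we recover \cite[Theorem~5.1]{SS} for all taut ideal triangulations. Our proofs do not use that result, but unlike its proof they do use foliations. We note one consequence.

\begin{corollary}
With $M$ and $\calT$ as in Theorem~\ref{Thm:Span}, let $F$ be a compact connected surface carried by $\calB$, with non-empty normal boundary. Suppose that $S$ is a singular surface without closed components, having the same boundary as $F$ and the same class in $H_2(M, \bdy F)$. Then $\chi(S) \leq \chi(F)$.
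\end{corollary}

\begin{proof}
We have $-2\chi(F) = |F \cdot \Gamma| = |S \cdot \Gamma| \leq -2\chi(S)$.
\end{proof}

A normal loop that always turns the same way is peripheral, so non-peripherality cannot be added to these conclusions. We do not classify the peripheral normal loops. Nor do we give a finite test for which case of Theorem~\ref{Thm:Count} occurs.

\subsection*{Previous work}
Compatible circular orders are defined in \cite[Definition~2.18]{FSS}. That paper proves existence and uniqueness when the universal cover is layered, and shows that this holds for veering triangulations. It gives one taut triangulation with uncountably many compatible orders, and an appendix extends \cite{SS} from carried loops to carried arcs. As far as we know, existence was open for general taut triangulations. Hall~\cite{Hall} notes that the Gabai--Mosher flows give a circular order on the cusps of any cusped hyperbolic three-manifold; that construction does not start from a triangulation.

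Our leftmost rule is adapted from the leftmost sections of Thurston's universal circle, as constructed for closed manifolds by Calegari and Dunfield~\cite{CD}. Here we need the cusps to be distinct single points of the circle. Reeb annuli in $\bdy M$ are the main obstacle to this, and they are the reason for the \emph{marks} of Section~\ref{Sec:Orders}.

Lackenby~\cite{Lackenby} proved that properly embedded carried surfaces minimise complexity, even among singular surfaces. The formula for their Euler characteristic in terms of $\Gamma$ appears in~\cite{LMT}. Theorem~\ref{Thm:Span} is a Milnor--Wood inequality~\cite{Wood}, and we use it as Calegari~\cite{Faces} does for immersed subsurfaces of a hyperbolic surface.

\section{Background}
\label{Sec:Background}

Let $M$ be a compact connected three-manifold whose boundary is a non-empty union of tori and Klein bottles. Let $\calT$ be a finite ideal triangulation of $M$. We truncate its cells so that they lie in $M$; thus faces are hexagons.

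The triangulation is \emph{taut} if each tetrahedron has dihedral angle $\pi$ on two opposite edges and zero on the other four (its \emph{equator}), and the angles about each edge sum to $2\pi$. The angles smooth the two-skeleton to a branched surface $\calB$. Each edge has two \emph{sides}, with a non-empty stack of faces on each. We call $\calT$ \emph{transverse} if $\calB$ is co-oriented. Each tetrahedron then has two lower and two upper faces, and the dual graph $\Gamma$ is a one-cycle meeting each face at its centre.

A \emph{normal} loop or line in $\calB$ crosses at least one edge, passes from one side to the other at each crossing, and enters and leaves each face by different edges. So in each face it turns about one corner. It is in \emph{standard position} if each of its arcs separates that corner from the centre of the face. This can always be arranged by a homotopy through normal loops.

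A compact surface $S \to \calB$ with normal boundary is \emph{carried} if the edges cut it into pieces of two kinds, with adjacent pieces on opposite sides of their common edge. A piece is either a rectangle between parallel normal arcs, or the hexagon about the centre of a face cut out by three normal arcs.

Let $X$ be the universal cover of $M$ and let $\Delta$ be the set of its boundary components, the \emph{cusps}. Some finite cover of $M$ is orientable and transverse. That cover is irreducible with incompressible boundary~\cite{Lackenby}, so $X$ is contractible and the cusps are planes. Fix an orientation of $X$ and a co-orientation of $\cover{\calB}$. Together these orient the faces. For $g \in \pi_1(M)$ put $\epsilon(g) = 1$ if $g$ preserves the co-orientation and $\epsilon(g) = -1$ otherwise.

A \emph{circular order} on $\Delta$ is an alternating function $\calO \colon \Delta^3 \to \{0, \pm 1\}$ that is non-zero on triples of distinct cusps and satisfies the cocycle identity
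\[
\calO(b,c,d) - \calO(a,c,d) + \calO(a,b,d) - \calO(a,b,c) = 0.
\]
It is \emph{compatible} with $\calT$ if $\calO(a,b,c) = 1$ whenever $a$, $b$, and $c$ are the cusps of a face in anticlockwise order. It is \emph{equivariant} if $\calO(ga,gb,gc) = \epsilon(g)\calO(a,b,c)$ for all $g$. It is \emph{dense} if no cusp has an immediate successor. The completion of a countable dense circular order is a circle.

Except in Example~\ref{Exa:Klein}, we now assume that $M$ is orientable.

\section{Leaves and their cusps}

\subsection{A foliation}
The following construction is standard; see \cite[Example~5.1]{GO} and \cite[page~373]{Lackenby}. Thicken each face $f$ to a box $f \times [0,1]$, foliated by its levels. The two stacks of boxes at an edge each expose a rectangle. Glue these by a diffeomorphism that sends levels to levels and is an isometry near the top and bottom. What remains of each tetrahedron is a pillow bounded by two quadrilaterals; collapse it to one quadrilateral. This gives a foliation $\calF$ of $M$, transverse to $\bdy M$.

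A leaf $\lambda$ of $\cover{\calF}$ has an \emph{upper tiling}, by the levels $f \times \{s\}$ in $\lambda$ with $s \in [0,1)$. It also has a \emph{lower tiling}, using $s \in (0,1]$. The two differ by flips in the collapsed tetrahedra lying in $\lambda$. Every face and every edge occurs in the tilings of some leaf.

We use Novikov's theorem~\cite[Theorem~4.35]{Calegari}: in a closed oriented three-manifold with a co-oriented taut foliation having no sphere leaves, leaves are $\pi_1$--injective and closed transversals are not null-homotopic.

\begin{lemma}
\label{Lem:Leaves}
\mbox{}
\begin{enumerate}
\item For any leaves $\lambda$ and $\mu$ of $\cover{\calF}$ there is some $g$, with $\epsilon(g) = 1$, and an upward transversal from $\lambda$ to $g\mu$.
\item The leaves of $\cover{\calF}$ are simply connected, and there are no closed transversals.
\item Distinct boundary lines of a leaf lie in distinct cusps.
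\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a cover so that $\calT$ is transverse. An Eulerian circuit of $\Gamma$ gives a closed transversal crossing every box from bottom to top. It meets every leaf of $\calF$, which proves (1). It also shows that the double of $\calF$, in the double $DM$ of $M$, is taut. Compact leaves of $\calF$ have negative Euler characteristic, so no doubled leaf is a sphere. Each doubled leaf retracts to the original leaf. So Novikov's theorem gives (2).

Suppose that an arc in $\lambda$ joins two boundary lines lying in one cusp. Its image $\alpha$ in $M$ is homotopic, relative to its endpoints, into $\bdy M$. So the double of $\alpha$ is null-homotopic in $DM$. The universal cover of the doubled leaf is a tree of copies of $\lambda$. A lift of the double of $\alpha$ runs across two adjacent copies and does not close up. This contradicts Novikov's theorem.
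\end{proof}

So each tiling of $\lambda$ is a copy of the Farey tessellation, and its vertices form a circularly ordered subset $\Delta_\lambda \subset \Delta$. A \emph{polygon} is a finite union of tiles, connected across edges. A polygon in the upper tiling persists in all leaves slightly above $\lambda$. One in the lower tiling persists in all leaves slightly below.

By (2), the leaf space $L$ of $\cover{\calF}$ is a connected, simply connected, oriented one-manifold, perhaps not Hausdorff. Each point $\lambda$ separates $L$ into two open connected \emph{sides}, $L^-(\lambda)$ and $L^+(\lambda)$. We write $\lambda < \mu$ if there is an upward arc from $\lambda$ to $\mu$. A connected subset containing $\lambda$ and $\mu$ contains this arc. Distinct points are \emph{non-separated} if they have no disjoint neighbourhoods. They then share a half-neighbourhood, lying either below both or above both.

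For a cusp $z$, let $U_z = \{\lambda \in L : z \in \Delta_\lambda\}$. This is open and connected.

\begin{lemma}
\label{Lem:Strands}
Each $U_z$ is a union of open intervals $J_i$, called the \emph{strands} of $z$ and indexed by $\ZZ$ or by $\{0\}$, with the following properties.
\begin{enumerate}
\item $J_i$ meets $J_j$ if and only if $|i - j| \leq 1$.
\item Every open interval in $U_z$ lies in a single strand.
\item $\pi_1(M)$ permutes the strands, preserving the order of the indices at each cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Leaves}(3), $U_z$ is the leaf space of the induced foliation of the plane $z$. This covers a foliation of a torus. By the classification of these~\cite[Chapter~I]{HH}, the latter is either a suspension or a union of finitely many Reeb annuli and annuli foliated as suspensions. In the first case $U_z$ is an interval, and is the only strand.

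In the second case the Reeb annuli lift to strips $A_i$, which we index in order by $\ZZ$. Between $A_i$ and $A_{i+1}$ lies a closed strip $C_i$, perhaps a single leaf, foliated as a product. Let $J_i$ consist of the leaves in $C_i$ and in the interiors of $A_i$ and $A_{i+1}$. This is an open interval, and (1) is clear. No transversal crosses a Reeb strip, which gives (2). The stabiliser of $z$ shifts the indices. So choosing the direction of the indexing once for each torus of $\bdy M$ gives (3).
\end{proof}

\subsection{Unrolling}
We next trade circular orders for linear ones. A \emph{winding function} assigns an integer $w(e)$ to each oriented edge of $\cover{\calT}$ so that
\[
w(e) + w(-e) = 1 \qquad \text{and} \qquad w(e_1) + w(e_2) + w(e_3) = 1.
\]
Here $e_1, e_2, e_3$ is the anticlockwise boundary of any face.

Winding functions exist. Choose any $w_0$ satisfying the first equation, and let $c(f) = 1 - \sum_i w_0(e_i)$. The sum of $c$ over the two upper faces of a tetrahedron is one minus the sum of $w_0$ around the equator. The same holds for the lower faces, so $c$ is a cocycle. The complex obtained from $X$ by coning off the cusps is contractible. So $c = \delta v$ for an integral cochain $v$, and $w = w_0 + v$ is a winding function. Contractibility also shows that any two winding functions differ by $\delta m$, for some $m \colon \Delta \to \ZZ$.

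Fix $w$. Let $\lifts = \Delta \times \ZZ$. We call its elements \emph{lifts}, and we put $\sigma(z,k) = (z,k+1)$. An oriented edge $e$ from $a$ to $b$ \emph{demands} that
\[
(a,k) < (b, k + w(e)) \quad \text{for all } k.
\]
Changing $w$ by $\delta m$ amounts to the \emph{reindexing} $(z,k) \mapsto (z, k + m(z))$. A linear order on $\lifts$ is \emph{admissible} if it is $\sigma$--invariant and meets all demands.

\begin{lemma}
\label{Lem:Unroll}
Admissible orders are in bijection with compatible circular orders.
\end{lemma}

\begin{proof}
In an admissible order we have $(a,0) < (b,w(e)) < (a,1)$ for each edge. The one-skeleton is connected, so each interval $[x, \sigma x)$ contains exactly one lift of each cusp. Reading these off gives a circular order. It is compatible, by the second equation for $w$.

Conversely, cut a compatible circular order at one cusp to order $\Delta$ linearly. Order $\lifts$ by the integer coordinate first and then by $\Delta$. For an edge $e$ from $a$ to $b$, let $w'(e)$ be the least $n$ with $(a,0) < (b,n)$. Then $w'$ is a winding function, so a reindexing makes the order admissible. Finally, two admissible orders that give the same circular order differ by a reindexing with $\delta m = 0$. So they are equal.
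\end{proof}

Put $\lifts_\lambda = \Delta_\lambda \times \ZZ$.

\begin{lemma}
\label{Lem:Local}
\mbox{}
\begin{enumerate}
\item The demands of the edges in either tiling of $\lambda$ generate one and the same dense linear order $<_\lambda$ on $\lifts_\lambda$. It unrolls the circular order on $\Delta_\lambda$.
\item If $x <_\lambda y$ then $x <_\nu y$ for all $\nu$ near $\lambda$.
\item Suppose that $\lambda$ and $\mu$ are non-separated. Order $\lifts_\lambda \cup \lifts_\mu$ using their common half-neighbourhood. Then no bounded, strictly monotone, infinite sequence alternates between $\lifts_\lambda$ and $\lifts_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$, $c$, and $b$ are the cusps of a face in anticlockwise order, then its edges satisfy $w(ac) + w(cb) = w(ab)$. So attaching this face to a polygon along $ab$ inserts one lift of $c$ between the consecutive lifts $(a,k)$ and $(b, k + w(ab))$. By induction, each tiling gives an order as in (1). The same identity shows that the demands of either diagonal of a tetrahedron follow from those of its equator. So the two tilings give the same order. Persistence of polygons gives (2).

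A sequence as in (3) has a tail in one interval $[x, \sigma x)$. Four consecutive terms of the tail give a pair of cusps in $\Delta_\lambda$ and a pair in $\Delta_\mu$ that are linked in $\Delta_\nu$, for $\nu$ near $\lambda$ and $\mu$. Join the first pair by an arc in $\lambda$ and the second by an arc in $\mu$. These arcs are compact and disjoint, so they push off to disjoint arcs in $\nu$. Thus the pairs are not linked, a contradiction.
\end{proof}

\section{Combinatorics of leftmost orders}

In this section we merge a family of linear orders indexed by $L$. A \emph{domain} is a non-empty, open, connected subset of $L$. We write $U \under V$ if $\lambda \leq \mu$ for some $\lambda \in U$ and $\mu \in V$.

\begin{lemma}
\label{Lem:Gate}
Suppose that $U$ is a domain and $o \notin U$. Then there is a point $\beta$, the \emph{gate}, and a side $E$ of $\beta$ so that $U \subset E$, $o \notin E$, and $U$ contains a half-neighbourhood of $\beta$.
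\end{lemma}

\begin{proof}
Take a path from $o$ to $U$. Let $\beta$ be its position at the infimum of the times when it lies in $U$. Then $\beta$ lies in the closure of $U$ but not in $U$. So $U$ lies in one side $E$ of $\beta$ and contains a half-neighbourhood of $\beta$. If $o$ were in $E$ then the path would enter $U$ before first reaching $\beta$.
\end{proof}

\begin{lemma}
\label{Lem:Outer}
Suppose that finitely many domains have no common point. After perhaps reversing $L$, there is one of them, $U$, and points $\beta < \lambda \in U$ with the following property. We have $U \subset L^+(\beta)$, and each of the domains either contains $\lambda$ or lies in $L^-(\beta)$.
\end{lemma}

\begin{proof}
Fix $o \in L$. Among the domains missing $o$, choose $U$ whose side $E$, from Lemma~\ref{Lem:Gate}, is minimal under inclusion. Say $E = L^+(\beta)$.

Suppose that another of the domains, $V$, lies in $E$. Its gate $\beta'$ lies in $E \cup \{\beta\}$. If $\beta' \in E$ then the connected set $L - E$ contains $o$ and avoids $\beta'$. So the side for $V$ is properly contained in $E$, contrary to minimality. Thus $\beta' = \beta$. It follows that every domain not lying in $L^-(\beta)$ contains all points slightly above $\beta$. Take $\lambda$ to be such a point.
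\end{proof}

Let $d(U,V)$ be the least $n \geq 1$ for which there are points $p_0, \ldots, p_n$, with $p_0 \in U$ and $p_n \in V$, and with consecutive points comparable or equal.

\begin{lemma}
\label{Lem:Corner}
Suppose that $d(U,V) = n \geq 2$. After perhaps reversing $L$, there are non-separated points $\lambda$ and $\mu$, sharing a lower half-neighbourhood, with $U \subset L^+(\lambda)$ and $V \subset L^+(\mu)$. Moreover, any domain $U'$ containing $\lambda$ or $\mu$ has $d(U,U') < n$ and $d(U',V) < n$.
\end{lemma}

\begin{proof}
Take a shortest sequence. Then $p_0$ and $p_2$ are incomparable, so we may assume that $p_1$ is below both. The arcs $[p_1,p_0]$ and $[p_1,p_2]$ meet in an initial segment $I$ with no last point. So $I = [p_1,\lambda) = [p_1,\mu)$ for non-separated points $\lambda \leq p_0$ and $\mu \leq p_2$. Any $U'$ as in the statement meets $I$, which gives both inequalities.

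By minimality neither $U$ nor $V$ meets $I$. So they miss $\lambda$ and $\mu$, and $U \subset L^+(\lambda)$. If $V \subset L^-(\mu)$, let $k \geq 3$ be the first index after two with $p_k \in L^-(\mu)$. The arc from $p_{k-1}$ to $p_k$ contains a point $q$ of $I$. Then $p_0, q, p_k, \ldots, p_n$ is a shorter sequence, a contradiction.
\end{proof}

Now suppose that $Y$ is a set with a domain $U_y$ for each $y \in Y$. Suppose that each set $Y_\lambda = \{y : \lambda \in U_y\}$ has a linear order $<_\lambda$. Write $x \to y$ if $x <_\lambda y$ for some $\lambda$, and let $\prec$ be the transitive closure of $\to$. We abbreviate $U_x \under U_y$ to $x \under y$, and $d(U_x,U_y)$ to $d(x,y)$. We assume the following.
\begin{itemize}
\item[(O1)] The orders $<_\lambda$ and $<_\mu$ agree on $Y_\lambda \cap Y_\mu$.
\item[(O2)] For all $y$ and $\lambda$ there are $u, v \in Y_\lambda$ with $u \prec y \prec v$.
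\item[(O3)] If $\lambda$ and $\mu$ are non-separated then $Y_\lambda \cap Y_\mu = \emptyset$. Also, no infinite monotone sequence, bounded by elements of $Y_\lambda$, alternates between $Y_\lambda$ and $Y_\mu$.
\end{itemize}
In (O3), any finite subset of $Y_\lambda \cup Y_\mu$ lies in some $Y_\nu$, so $\to$ is a linear order on this union.

A linear order $<$ on $Y$ is \emph{leftmost} if it extends $\to$ and if
\[
x \under y \ \text{ and } \ y < x \quad \text{imply} \quad y \prec x.
\]
That is, lower elements come first unless they are forced not to. Reversing $L$ and all of the orders at once preserves both the hypotheses and this definition.

\begin{proposition}
\label{Prop:Leftmost}
There is exactly one leftmost order on $Y$. It has the following property.
\begin{itemize}
\item[$(*)$] If $U_x$ meets $L^-(\nu)$, if $U_y$ meets $L^+(\nu)$, and if $y < x$, then $y \leq v \leq x$ for some $v \in Y_\nu$.
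\end{itemize}
\end{proposition}

\begin{proof}
For distinct $x$ and $y$, write $xRy$ if either $x \to y$, or $x \under y$ and $y \not\prec x$. The leftmost orders are the linear extensions of $R$. So for existence it suffices to show that $R$ has no cycles.

Take a shortest cycle. On any $Y_\lambda$ the relation $R$ is $<_\lambda$, so the domains in the cycle have no common point. Let $U_y$, $\beta$, and $\lambda$ be given by Lemma~\ref{Lem:Outer}, and let $xRyRx'$ be part of the cycle. Since $y \under x'$, the domain $U_{x'}$ does not lie in $L^-(\beta)$. So $y <_\lambda x'$.

If $x \in Y_\lambda$ then $x <_\lambda y <_\lambda x'$. Otherwise $U_x \subset L^-(\beta)$, so $x \under y$ and $y \not\prec x$. An upward arc from $U_x$ to $U_y$ passes through $\beta$, so $x \under x'$. Also $x' \not\prec x$, because $y \to x'$. In either case $x \neq x'$ and $xRx'$. This gives a shorter cycle, a contradiction.

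Now fix a leftmost order. We prove $(*)$ by induction on $d(x,y)$. Suppose that $d(x,y) = 1$. We may assume that neither $x$ nor $y$ is in $Y_\nu$. Then $x \under y$, so $y \prec x$. The domains along a chain from $y$ to $x$ have connected union, which meets both sides of $\nu$. So some term of the chain lies in $Y_\nu$.

\begin{claim}
\label{Clm:Between}
Suppose that $d(x,y) = n \geq 2$ and that $(*)$ holds for pairs at distance less than $n$. Then some $u$ between $x$ and $y$ has $d(x,u) < n$ and $d(u,y) < n$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{Lem:Corner} to $U_x$ and $U_y$, and let $W = Y_\lambda \cup Y_\mu$. Neither $x$ nor $y$ lies in $W$. It suffices to find an element of $W$ between them. If there is none, then the same set $B \subset W$ consists of the elements greater than $x$ and of those greater than $y$. By (O2), $B$ is non-empty and is bounded below by an element of $Y_\lambda$.

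Suppose that $u \in B$. Then $U_u$ meets $L^-(\lambda)$, while $U_x \subset L^+(\lambda)$. So $(*)$ gives some $v \in B \cap Y_\lambda$ with $v \leq u$. Using $y$ in place of $x$ gives some $v' \in B \cap Y_\mu$ with $v' \leq u$. Applying these two steps alternately contradicts (O3).
\end{proof}

For the inductive step in $(*)$, take $y < u < x$ as in the claim. If $U_u$ meets $L^+(\nu)$, apply $(*)$ to $x$ and $u$. Otherwise it meets $L^-(\nu)$, and we apply $(*)$ to $u$ and $y$.

Finally, any two leftmost orders agree on pairs at distance one, by definition. By Claim~\ref{Clm:Between} and induction they agree on all pairs.
\end{proof}

\section{Compatible circular orders}
\label{Sec:Orders}

\begin{theorem}
\label{Thm:Order}
Let $\calT$ be a taut ideal triangulation of an orientable three-manifold $M$. Then the cusps of the universal cover admit a dense, equivariant circular order that is compatible with $\calT$.
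\end{theorem}

\begin{proof}
Proposition~\ref{Prop:Leftmost} does not apply directly to $\lifts$. The two boundary leaves of a Reeb strip give non-separated leaves that share a cusp, contrary to (O3). So we replace each lift by a nested family of brackets.

For each lift $x = (z,k)$ and each strand $J$ of $z$ we introduce two \emph{marks}, $x_J^-$ and $x_J^+$, both with domain $J$. Let $Y$ be the set of marks. We order $Y_\lambda$ as follows. If $x <_\lambda y$ then the marks of $x$ precede those of $y$. The marks of a single lift are ordered by
\[
x^-_{J_{i+1}} < x^-_{J_i} < x^+_{J_i} < x^+_{J_{i+1}},
\]
omitting any that are not in $Y_\lambda$. By Lemma~\ref{Lem:Strands}(1),
\begin{equation}
\label{Eqn:Nested}
x_J^- \prec x_K^+ \quad \text{for all strands $J$ and $K$ of $z$.}
\end{equation}

\begin{claim}
The marks satisfy \textup{(O1)}, \textup{(O2)}, and \textup{(O3)}.
\end{claim}

\begin{proof}
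Two strands have connected intersection, so (O1) follows from Lemma~\ref{Lem:Local}(2).

The shift $\sigma$ acts on $Y$, preserving domains. For any $u, v \in Y_\nu$ we have $\sigma^{-n} v <_\nu u <_\nu \sigma^n v$ when $n$ is large. Any mark is joined to $Y_\lambda$ by finitely many marks with consecutive domains meeting. This gives (O2).

A strand is an interval, so it contains no non-separated pair. A lift has at most eight marks in $Y_\lambda \cup Y_\mu$. So (O3) follows from Lemma~\ref{Lem:Local}(3), after passing to a subsequence.
\end{proof}

Give $Y$ its leftmost order. For lifts $x$ and $y$, declare that $x < y$ if $x_J^+ < y_K^-$ for some strands $J$ and $K$.

\begin{claim}
This is an admissible order on $\lifts$.
\end{claim}

\begin{proof}
The relation is irreflexive and transitive by \eqref{Eqn:Nested}. It extends each $<_\lambda$, so it meets all demands. It is $\sigma$--invariant because the leftmost order is unique.

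It remains to compare lifts $x$ and $y$ of cusps $z$ and $z'$ with $U_z \cap U_{z'} = \emptyset$. Let $\beta$ be the gate of $U_z$, seen from a point of $U_{z'}$. Then $U_z$ and $U_{z'}$ lie on opposite sides of $\beta$. By Lemma~\ref{Lem:Strands}(2), some strand $J$ of $z$ contains a half-neighbourhood of $\beta$. Each mark in $Y_\beta$ belongs to a cusp other than $z$, and its domain meets $J$. So it lies outside the interval $[x_J^-, x_J^+]$. By $(*)$, every mark of $y$ also lies outside this interval.

In the same way there is a strand $K$ of $z'$ so that $[y_K^-, y_K^+]$ contains no mark of $x$. The two intervals are therefore disjoint, and so $x < y$ or $y < x$.
\end{proof}

Let $\calO$ be the compatible circular order given by Lemma~\ref{Lem:Unroll}.

\begin{claim}
\label{Clm:Equivariant}
The order $\calO$ is equivariant.
\end{claim}

\begin{proof}
Suppose that $\epsilon(g) = 1$. Then $e \mapsto w(ge)$ is a winding function. So for some $m$ the map $\hat{g}(z,k) = (gz, m(z) + k)$ preserves the demands. By Lemma~\ref{Lem:Strands}(3), the map $x_J^\pm \mapsto (\hat{g}x)_{gJ}^\pm$ preserves all of the data defining the leftmost order. By uniqueness it preserves that order. So $g$ preserves $\calO$.

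Suppose that $\epsilon(g) = -1$. As $M$ is orientable, $g$ reverses the orientations of the faces. So $e \mapsto w(-ge)$ is a winding function, and some map $\hat{g}(z,k) = (gz, m(z) - k)$ reverses the demands. Now $x_J^\pm \mapsto (\hat{g}x)_{gJ}^\mp$ reverses the orders on the sets $Y_\lambda$, while $g$ reverses $L$. By uniqueness the leftmost order is reversed. So $g$ reverses $\calO$.
\end{proof}

Finally, suppose that a cusp $z$ has an immediate successor $z'$. Let $P \cong \ZZ^2$ be the kernel of $\epsilon$ in the stabiliser of $z$. Then $P$ fixes $z'$. The boundary tori $z/P$ and $z'/P$ each carry the homotopy type of $X/P$, so they are homologous. Thus $X/P$ is compact and has no other boundary. This is absurd, as $\Delta$ is infinite. So $\calO$ is dense.
\end{proof}

\subsection{Counting orders}
We call the order just built the \emph{leftmost} circular order. Reversing the orientation of $L$, but not the orders $<_\lambda$, gives the \emph{rightmost} circular order. It is also equivariant. Let $<^\ell$ and $<^r$ be the corresponding admissible orders.

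\begin{theorem}
\label{Thm:Count}
If the leftmost and rightmost circular orders agree, then there is no other compatible circular order. If they differ, then there are $2^{\aleph_0}$ compatible circular orders.
\end{theorem}

\begin{proof}
For a lift $x$ of $z$ put $U_x = U_z$. Call two distinct lifts \emph{forced} if a chain of demands leads from one to the other. There are two cases.

\emph{Suppose that all pairs at distance one are forced.} We show by induction on distance that all pairs are forced, so that there is only one admissible order. Apply Lemma~\ref{Lem:Corner} to $U_x$ and $U_y$, and let $W = \lifts_\lambda \cup \lifts_\mu$. Each element of $W$ is forced with $x$ and with $y$. If one lies between them then we are done.

Otherwise $x$ and $y$ cut $W$ into the same lower part $A$ and upper part $B$, both non-empty. A chain of demands between $x$ and an element of $W$ has a term in $\lifts_\lambda$. One between $y$ and an element of $W$ has a term in $\lifts_\mu$. So each of $\lifts_\lambda$ and $\lifts_\mu$ is cofinal in $A$ and coinitial in $B$. By Lemma~\ref{Lem:Local}(3), $A$ has a maximum and $B$ has a minimum. These are consecutive elements of $\lifts_\lambda$, contradicting the density of $<_\lambda$.

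\emph{Suppose that $x$ and $y$ are not forced, and that $\lambda \leq \mu$ for some $\lambda \in U_x$ and $\mu \in U_y$.} No mark of $x$ is related by $\prec$ to a mark of $y$, because a chain of marks projects to a chain of demands. Using strands through $\lambda$ and $\mu$, we find that $x <^\ell y$ and $y <^r x$.

Any two admissible orders can be \emph{spliced} at a leaf $\nu$, as follows. Let $A$ and $B$ be the sets of lifts whose domains meet $L^-(\nu)$ and $L^+(\nu)$ respectively. Then $A \cap B = \lifts_\nu$, where the two orders agree. Use the first order on $A$ and the second on $B$. For $a \in A - B$ and $b \in B - A$, put $b < a$ if $b < s < a$ for some $s \in \lifts_\nu$, and put $a < b$ otherwise. This is a $\sigma$--invariant linear order. Each edge lies in a leaf, so the order is admissible.

By Lemma~\ref{Lem:Leaves}(1) there is some $g$ with $\epsilon(g) = 1$ and $\mu < g\lambda$. For $n \geq 0$ the orders $<^\ell$ and $<^r$ disagree on the pair $(\hat{g}^n x, \hat{g}^n y)$. The domains of both members meet the arc $[g^n\lambda, g^{n+1}\lambda]$. So, splicing with $<^\ell$ or $<^r$ at $g\lambda$, $g^2\lambda$, and so on, we may order any finite number of these pairs as we please. The space of admissible orders is compact, so every infinite sequence of choices is also realised. Since $\lifts$ is countable, there are exactly $2^{\aleph_0}$ admissible orders.
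\end{proof}

\subsection{Orientability is necessary}

\begin{example}
\label{Exa:Klein}
We give a transverse taut triangulation of a non-orientable manifold, and a deck transformation $g$, so that no compatible circular order is either preserved or reversed by $g$.

Take a tetrahedron with vertices $z$, $x_0$, $x_1$, and $x_2$, with angle $\pi$ on $zx_0$ and on $x_1x_2$. Glue the face $zx_0x_1$ to $zx_1x_2$ by $x_j \mapsto x_{j+1}$. This gives a cone whose base $x_0x_1x_2$ is a M\"obius band. Double the cone along the face $zx_0x_2$ to obtain a \emph{block}. The interior edge of the block has angle $2\pi$, and the link of $z$ is a Klein bottle. The block has angle $\pi$ along the interior edge of each base, and angle zero along their common boundary.

Triangulate the once-punctured Klein bottle $F$ by two triangles, each a M\"obius band. Flip their common edge, flip and unflip each of the other two edges, and then undo the first flip. This gives a layered triangulation of $F \times S^1$. Cut it open along one of the M\"obius bands and insert two blocks, stacked base to base. All angle sums are $2\pi$, so the result is a transverse taut triangulation.

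The M\"obius band between the blocks lifts to a strip of faces $x_jx_{j+1}x_{j+2}$. A deck transformation $g$ acts by $gx_j = x_{j+1}$. It fixes the apexes $z$ and $z'$ of the cones above and below the strip. These are distinct cusps, as they cover distinct components of $\bdy M$.

Suppose that $\calO$ is compatible. The faces $x_0x_1x_2$ and $x_1x_2x_3$ lie on opposite sides of their common edge. So $\calO(x_0,x_1,x_2) = -\calO(x_1,x_2,x_3)$, and $g$ does not preserve $\calO$. The faces $x_0x_1z$ and $x_0x_1z'$ lie on the same side of their common edge. So $\{x_0,x_1\}$ and $\{z,z'\}$ are not linked. That is, $\calO(z,z',x_0) = \calO(z,z',x_1)$, and $g$ does not reverse $\calO$.
\end{example}

\section{Proof of the main inequality}

Suppose now that $M$ is oriented and $\calT$ is transverse. Let $Z$ be the circle completing the order $\calO$ of Theorem~\ref{Thm:Order}. Then $\pi_1(M)$ acts on $Z$ preserving its circular order, which we again call $\calO$. We choose signs so that each face meets $\Gamma$ positively.

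\begin{theorem}
\label{Thm:Span}
Let $\calT$ be a transverse taut ideal triangulation of an oriented three-manifold $M$. Let $S$ be a compact, connected, oriented surface with non-empty boundary. Suppose that $H \colon S \to M$ sends each boundary component to a normal loop in standard position. Then
\[
|S \cdot \Gamma| \leq -2\chi(S).
\]
Equality holds if $S$ is carried by $\calB$.
\end{theorem}

\begin{proof}
Suppose that an oriented normal line in $\cover{\calB}$ crosses the edges $e_j$ in turn. Let $u_j$ and $v_j$ be the left and right cusps of $e_j$. Let $I_j \subset Z$ be the closed arc running anticlockwise from $v_j$ to $u_j$. By compatibility, the third cusp of the face after $e_j$ lies in the interior of $I_j$. It cuts $I_j$ into two arcs, one of which is $I_{j+1}$. So the arcs are strictly nested. In particular no normal loop lifts to a loop in $X$, and $S$ is not a disk.

The cusps $u_j$ move clockwise within $I_0$, and they move exactly at the right turns. So they have a limit $\xi \in Z$ as $j \to \infty$. If the line covers a loop having a right turn, then at each right turn we have
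\begin{equation}
\label{Eqn:Turn}
\calO(\xi, u_{j+1}, u_j) = 1.
\end{equation}

Let $\overline{S}$ be the closed surface obtained by coning off each component of $\bdy S$. Let $S^*$ be obtained from the universal cover of $S$ by coning off each boundary line. Each such line maps to a normal line, and so gives its cone point a label $\xi \in Z$.

A \emph{labelled triangulation} is a triangulation of $\overline{S}$, not necessarily simplicial, having the cone points among its vertices. It comes with a $\pi_1(S)$--equivariant labelling, by points of $Z$, of the vertices of its lift to $S^*$; the cone points keep their labels. Its \emph{weight} is the sum, over the oriented triangles of $\overline{S}$, of the value of $\calO$ on the labels of a lift.

\begin{claim}
All labelled triangulations have the same weight $N$, and $|N| \leq -2\chi(S)$.
\end{claim}

\begin{proof}
By the cocycle identity, the weight is unchanged by a flip and by inserting a vertex in a triangle. Summing the identity over the link of a vertex that is not a cone point shows that the weight is independent of the label of that vertex. After inserting vertices, any two triangulations are related by isotopy and flips~\cite{Hatcher}. So $N$ is well defined.

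If $\chi(S) < 0$ then there is a triangulation whose only vertices are the cone points. It has $-2\chi(S)$ triangles, giving the bound. If $S$ is an annulus, triangulate $\overline{S}$ by two triangles using one extra vertex. Give all lifts of this vertex the label of one of the two cone points. Then $N = 0$.
\end{proof}

\begin{claim}
$N = S \cdot \Gamma$.
\end{claim}

\begin{proof}
Let $\Sigma$ be the spine of $M$ dual to $\calT$. Its one-skeleton is $\Gamma$, and each component of $X - \cover{\Sigma}$ contains exactly one cusp. Orient $\bdy S$ with $S$ on its left, and let $r$ be the total number of right turns.

Push the boundary loops to the left, within the faces, so that they pass to the left of the midpoint of each edge and of the centre of each face. They now meet $\Sigma$ once at each right turn and nowhere else. The push sweeps across one centre for each right turn. So the resulting surface $S'$ has $S' \cdot \Gamma = S \cdot \Gamma - r$.

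Make $S'$ transverse to $\Sigma$. The preimage of $\Sigma$, together with $\bdy S$, is a trivalent graph in $\overline{S}$, perhaps with circle components. We label its complementary regions in $S^*$. A region in the universal cover of $S$ is labelled by the cusp of the component of $X - \cover{\Sigma}$ to which it maps. A region containing a cone point is labelled by the corresponding $\xi$.

Now evaluate $\calO$ on the three labels about each vertex, read anticlockwise. At a point of $S' \cap \Gamma$ the labels are the cusps of a face. By compatibility we obtain the sign of the intersection. At each of the $r$ vertices on $\bdy S$ we obtain one, by \eqref{Eqn:Turn}. The total is $S' \cdot \Gamma + r = S \cdot \Gamma$.

Finally, add arcs in $S$, keeping the graph trivalent, until it has no circle components and all regions are disks. Each new vertex sees a repeated label, so contributes zero. The dual of this graph is a labelled triangulation of weight $S \cdot \Gamma$.
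\end{proof}

The two claims give the inequality. If $S$ is carried then it meets $\Gamma$ once in each hexagon, always with the same sign. Each hexagon contributes $-1/2$ to $\chi(S)$ and each rectangle contributes zero. So equality holds.
\end{proof}

\end{document}
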